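\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\FC}{\mathfrak c}
\newcommand{\FS}{\mathfrak s}
\newcommand{\Thu}{\mathfrak m_{\mathrm{Thu}}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Map}{Map}
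\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Frequencies of non-simple curves]{A short proof of the large genus asymptotics of frequencies of non-simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Rafi, Souto and Trin determined the large genus asymptotics of the frequency of a multicurve of fixed local type. We give a short proof of their theorem, in which the frequency is compared with a coefficient of a single power series that is a sum of positive elementary terms. We also recover their results on curves with $K$ self-intersections, now with the constant: in genus $g\to\infty$, these curves are $(6g)^K/K!$ times as frequent as simple ones.
\end{abstract}

\maketitle

\section{Introduction}

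This paper gives a short proof of a theorem of Liu, Rafi, Souto and Trin \cite{LRST}, which says how frequent a curve of prescribed local shape is in a surface of large genus. Throughout, surfaces are oriented and homeomorphisms preserve orientation. Curves are primitive, unoriented, and taken up to free homotopy. A multicurve is a finite set of curves, and its \emph{type} is its mapping class group orbit.

Let $X$ be a closed hyperbolic surface of genus $g\ge3$. By \cite{M1,M2,RS,ES}, the number of multicurves of the type of $\gamma$ and of length at most $L$ is asymptotic, as $L\to\infty$, to
\[
C(X)\cdot\FC_g(\gamma)\cdot L^{6g-6}.
\]
The factor $\FC_g(\gamma)$ is independent of the metric and is called the \emph{frequency} of $\gamma$. We normalize it as in \cite{ES,LRST}. Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} showed that in large genus almost all simple curves are non-separating. The frequency $\FS_g$ of a non-separating simple curve satisfies
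\[
\FS_g\asymp g^2E_g,\qquad\text{where}\qquad E_g=\frac1{2^{2g}}\Big(\frac e{3g}\Big)^{4g}.
\]
We write $\asymp$ when a ratio converges to a positive constant as $g\to\infty$, and $\sim$ when that constant is $1$.
\medskip

\noindent\textbf{Frequencies of local types.}
Following \cite{AM,LRST}, one compares curves in different genera by fixing a \emph{local type}. This is a compact surface $\Sigma$ together with a multicurve $\gamma$ that cuts it into disks and annuli (Definition \ref{def local type}). When $g$ is large there is, up to the mapping class group, one embedding $\phi_\ns:\Sigma\to X$ with connected complement.

Let $n'$ be the number of annular components of $\Sigma$, and $\Sigma_\hyp$ the union of the other components. Let $\iota_0$ be the least intersection number of $\gamma$ with an essential simple arc in $\Sigma_\hyp$, and $\mu_0$ the largest number of disjoint non-parallel arcs attaining it. The main theorem of \cite{LRST}, Theorem 7.15 there, reads as follows.

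\begin{named}{Theorem \ref{thm main}}
For every local type $(\Sigma,\gamma)$,
\[
\FC_g(\phi_\ns(\gamma))\asymp E_g\cdot g^{\chi(\Sigma)+2}\cdot
\begin{cases}
g^{\mu_0}\,\iota_0^{-6g}&\text{if }n'=0,\\
(\log g)^{n'-1}&\text{if }n'>0\text{ and }\iota_0>1,\\
g^{\mu_0}(\log g)^{n'}&\text{if }n'>0\text{ and }\iota_0=1.
\end{cases}
\]
\end{named}

The other embeddings of $\Sigma$ contribute a fraction $O(1/g)$ of this (Theorem \ref{thm separating}). The same asymptotics therefore hold for the total frequency of the local type.

\begin{rmk*}
In \cite{LRST} the theorem is proved for \emph{essential} local types, those in which all the annuli cut out by $\gamma$ are boundary parallel. The remaining ones are bounded above by a separate surgery argument. The proof below does not distinguish between the two.
\end{rmk*}

\noindent\textbf{Curves with $K$ self-intersections.}
Let $\FC_g(\iota=K)$ be the sum of the frequencies of all types of curves with $K$ self-intersections. Split it as $\FC_g(\iota=K,\ns)+\FC_g(\iota=K,\sep)$ according to whether the complement of the curve is connected or not.

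\begin{named}{Theorem \ref{thm K}}
For every $K\ge1$,
\[
\frac{\FC_g(\iota=K,\sep)}{\FC_g(\iota=K,\ns)}=O\Big(\frac1g\Big)
\qquad\text{and}\qquad
\FC_g(\iota=K)\sim\frac{(6g)^K}{K!}\,\FS_g .
\]
\end{named}

The first assertion, and the second up to an undetermined constant, are Theorems 8.3 and 8.5 of \cite{LRST}. We also find the constant for each individual non-separating curve, which answers a question raised in the introduction of that paper.
\medskip

\noindent\textbf{The proof, and what it owes to earlier work.}
Besides standard facts on surfaces and laminations, we quote three theorems, all of which are also used in \cite{LRST}: the expression of the frequency as a finite Thurston measure, Norbury's lattice count, and Aggarwal's asymptotics of intersection numbers. No result of \cite{LRST} is assumed. To our knowledge that paper contains the only previous proof, and ours differs from it in three ways.

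\smallskip\noindent\textbf{(1)} We integrate $e^{-\iota(\cdot,\gamma)}$ instead of measuring the set $\{\iota(\cdot,\gamma)\le1\}$. The integral then splits over the individual arcs. This removes the factorial transform and the double Laplace transform of \cite[Lemma 7.7]{LRST}.

\smallskip\noindent\textbf{(2)} The convergence of the sum over all arc systems needs no geometric estimate. It follows from the finiteness of the frequency of $\gamma$ together with one extra simple curve. This replaces the doubling argument of \cite[Section 5.5]{LRST}.

\smallskip\noindent\textbf{(3)} The addition formula for $\sinh$ writes the resulting power series as a sum of positive terms, from which both convergence and the dominant pole are read off. No estimates of Laurent coefficients and no transfer theorems are needed.
\smallskip

The overall strategy is that of \cite{LRST}: cut laminations along $\partial\Sigma$, then sum Aggarwal's formula into a product of hyperbolic sines. Proposition \ref{prop integral} is a variant of their Theorem 5.1, which extends Mirzakhani's formula for simple curves \cite{M1}. Our series $\Phi_\hyp$ is a rescaling of their function $\phi$. The positive expansion in (3) is a form of the non-cancellation argument of Linxiao Chen \cite[Lemma 7.8]{LRST}, applied here before integrating. The exponential weight in (1) is a standard device, used for instance in \cite{Ko}. Generating series of this kind appear for simple multicurves in \cite{DL}, and a Weil--Petersson analogue of the integral formula, in fixed genus, is in \cite{LG}.
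\medskip

\noindent\textbf{Plan of the paper.}
Section \ref{sec background} fixes notation and states the three quoted theorems. Section \ref{sec integral} expresses the frequency as an integral, and Section \ref{sec asymptotics} proves the main theorem. The consequences for separating embeddings and for curves with $K$ self-intersections are drawn in Section \ref{sec K}.

\section{Background}\label{sec background}

Mapping classes are not required to fix the boundary pointwise, and $\PMap$ denotes the group of those preserving each boundary component. Multicurves are drawn in minimal position, with only double points. Their lifts to the universal cover are then embedded lines, any two of which cross at most once. We write $[z^N]f$ for the coefficient of $z^N$ in a power series $f$.

\subsection{Arc systems}
Let $\Sigma$ be a compact surface, each of whose components has non-empty boundary and is an annulus or has negative Euler characteristic. Label its boundary components $1,\dots,m$.

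An \emph{arc system} is a set of disjoint, non-parallel, essential simple arcs, up to isotopy. It is \emph{filling} if it cuts $\Sigma$ into disks. Let $\CA(\Sigma)$ be the set of maximal arc systems. Each $\sigma\in\CA(\Sigma)$ consists of $3|\chi(\Sigma)|$ arcs cutting $\Sigma_\hyp$ into hexagons, and of a set $\sigma_\ann$ of $n'$ arcs, one across each annular component. Given weights $x\in\BR_{>0}^\sigma$, let $b_j=b_j(x)$ be the total weight of the arc ends on the $j$-th boundary component, and set $b=(b_1,\dots,b_m)$. Since arcs have two ends,
\begin{equation}\label{eq two ends}
\textstyle\sum_jb_j=2\sum_\alpha x_\alpha .
\end{equation}
Filling arc systems have finite stabilizers. For a subgroup $S\subset\Map(\Sigma)$ and a non-negative $S$-invariant function $f$ of weighted arc systems, we write
\[
\int_{\BA(\Sigma)/S}f\,dx=\sum_{\sigma\in\CA(\Sigma)/S}\frac1{|\Stab_S(\sigma)|}\int_{\BR_{>0}^\sigma}f\,dx\ \in[0,\infty].
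\]

\subsection{Local types and realizations}

\begin{defi}\label{def local type}
A \emph{local type} is a pair $(\Sigma,\gamma)$, where $\Sigma$ is as above and $\gamma$ is a multicurve which meets every component of $\Sigma$ and cuts it into disks and annuli. Components of $\gamma$ may be boundary parallel. A \emph{realization} is an orientation preserving embedding $\phi:\Sigma\to X$ into a closed surface such that all components of $Z=\overline{X\setminus\phi(\Sigma)}$ have negative Euler characteristic. It is \emph{non-separating} if $Z$ is connected.
\end{defi}

In each annular component of $\Sigma$, the multicurve $\gamma$ consists of the core. An arc disjoint from $\gamma$ lies in a collar of $\partial\Sigma$, so every essential arc $\alpha$ has
\[
\iota_\alpha:=\iota(\alpha,\gamma)\ge1 .
\]
If $\Sigma_\hyp$ is empty we set $\iota_0=\infty$. We denote by $\Sym$ the stabilizer of $\gamma$ in $\Map(\Sigma)$. On each cone $\BR_{>0}^\sigma$ we will use the measure
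\[
d\nu=\frac{e^{-I(x)}\,dx}{\prod_{\alpha\in\sigma_\ann}x_\alpha},\qquad\text{where}\quad I(x)=\sum_{\alpha\in\sigma}\iota_\alpha x_\alpha .
\]

By the classification of surfaces, a realization is determined up to $\Map(X)$ by the partition of $\partial\Sigma$ among the components of $Z$ and by the Euler characteristics of these components. In particular, for large $g$ there is exactly one non-separating realization $\phi_\ns$. Finally, $Z$ is the subsurface filled by the non-simple curves that have zero intersection number with $\phi(\gamma)$. Hence the stabilizer of $\phi(\gamma)$ in $\Map(X)$ preserves $Z$ and $\phi(\Sigma)$.

\subsection{Three known theorems}
The Thurston measure on the space $\ML(X)$ of measured laminations is
\[
\Thu=\lim_{L\to\infty}L^{-(6g-6)}\sum_\lambda\delta_{\lambda/L},
\]
where $\lambda$ runs over the integrally weighted simple multicurves. For $g\ge3$, almost every lamination has trivial stabilizer in $\Map(X)$, dense half-leaves, and only ideal triangles as complementary regions. See \cite{ES,PH} for background.

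\begin{thm}[\cite{M1,RS,ES}]\label{thm ES}
Let $\gamma$ be a multicurve in a closed surface $X$ of genus $g\ge3$. Its stabilizer $\Stab(\gamma)\subset\Map(X)$ acts properly on a subset of full measure of $\ML(X)$, and
\[
\FC_g(\gamma)=\Thu\big(\{\lambda:\iota(\lambda,\gamma)\le1\}/\Stab(\gamma)\big)<\infty .
\]
\end{thm}

Let now $Z$ be connected, of genus $h$, with $m\ge1$ boundary components and $\chi(Z)<0$. For $b\in\BZ_{>0}^m$ set
\[
N_Z(b)=\sum_\zeta\frac{\#\{y\in\BZ_{>0}^\zeta:b(y)=b\}}{|\Stab_{\PMap(Z)}(\zeta)|},
\]
where $\zeta$ runs over the finitely many $\PMap(Z)$-orbits of filling arc systems. Dually, this is a count of integral ribbon graphs. Define the Kontsevich polynomial, in Norbury's normalization, by
\[
W_Z(b)=2^{\chi(Z)+1}\sum_{d_1+\dots+d_m=3h-3+m}\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_h\prod_{j=1}^m\frac{b_j^{2d_j}}{2^{d_j}d_j!},
\]
where $d_j\ge0$ and the brackets are the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{h,m}$. It is homogeneous of degree $3|\chi(Z)|-m$. For disconnected $Z$, both $N_Z$ and $W_Z$ are the products over the components.

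\begin{thm}[\cite{Ko,No}]\label{thm Norbury}
Let $Z$ be connected. If $\sum b_j$ is odd, then $N_Z(b)=0$. If it is even, then $N_Z(b)=W_Z(b)+O(\|b\|^{\deg W_Z-1})$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Ag}}]\label{thm Aggarwal}
Fix $m$. As $h\to\infty$, uniformly over all $d\in\BZ_{\ge0}^m$ with $\sum d_j=3h-3+m$,
\[
\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_h\sim\frac{(6h-5+2m)!!}{24^h\,h!\,\prod_j(2d_j+1)!!}.
\]
\end{thm}

\section{The frequency as an integral over arc systems}\label{sec integral}

\begin{prop}\label{prop integral}
Let $\phi$ be a realization of $(\Sigma,\gamma)$ in genus $g\ge3$, and let $S\subset\Sym$ consist of the classes which extend over $X$. Then $[\Sym:S]\le m!$ and
\[
(6g-6)!\;\FC_g(\phi(\gamma))\le\int_{\BA(\Sigma)/S}b_1\cdots b_m\,W_Z(b)\,d\nu .
\]
If $Z$ is connected, then $S=\Sym$ and equality holds.
\end{prop}

\begin{proof}
A class extends over $X$ exactly when the permutation it induces on $\partial\Sigma=\partial Z$ comes from a homeomorphism of $Z$. This gives both claims about $S$.

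We identify $\Sigma$ with its image. Let $\Gamma$ be the set of the $m-n'$ curves of $X$ represented by $\partial\Sigma$, and $\BT$ the group generated by the Dehn twists about them. Restricting first to $\Sigma$ and then to $Z$ gives exact sequences
\[
1\to G\to\Stab(\gamma)\to S\to1,\qquad 1\to\BT\to G\to\PMap(Z)\to1 ;
\]
see \cite[Section 3.6]{FM}. Since $\Thu$ is homogeneous of degree $6g-6$, Theorem \ref{thm ES} yields
\begin{equation}\label{eq exponential}
(6g-6)!\;\FC_g(\gamma)=\int_{\ML(X)/\Stab(\gamma)}e^{-\iota(\lambda,\gamma)}\,d\Thu .
\end{equation}

\emph{Cutting.} For $\sigma\in\CA(\Sigma)$, let $U_\sigma$ be the set of laminations which $\Gamma$ cuts into essential arcs forming, once parallel arcs are collected, the system $\sigma$ in $\Sigma$ and some filling system $\zeta$ in $Z$. The transverse measure gives positive weights $x$ on $\sigma$ and $y$ on $\zeta$, with $b(x)=b(y)$. Taking geodesic representatives, each arc meets $\gamma$ minimally, so $\iota(\lambda,\gamma)=I(x)$ on $U_\sigma$.

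The sets $U_\sigma$ are disjoint. Their union has full measure, because $\Gamma$ cuts each complementary triangle of a lamination with dense half-leaves into one hexagon and a collection of rectangles. As $\Stab(\gamma)$ acts freely almost everywhere, \eqref{eq exponential} equals
\begin{equation}\label{eq cells}
\sum_{\sigma\in\CA(\Sigma)/S}\frac1{|\Stab_S(\sigma)|}\int_{U_\sigma/G}e^{-I(x)}\,d\Thu .
\end{equation}

\emph{Gluing.} As in the construction of Dehn--Thurston coordinates \cite{PH}, the laminations with given $(\sigma,x)$ and $(\zeta,y)$ are parametrized by one twist $t_c\in\BR$ for each $c\in\Gamma$. The Dehn twist about $c$ shifts $t_c$ by the weight $b_c=\iota(\lambda,c)$. Modulo $\BT$, the laminations with given $\sigma$ and $\zeta$ therefore form the rational cone
\[
\{(x,y,t):\ b(x)=b(y),\ \ 0\le t_c<b_c\text{ for all }c\in\Gamma\}.
\]
These are linear coordinates on a train track, which has one branch for each arc and two branches, of weights $t_c$ and $b_c-t_c$, across each $c$. The integral multicurves are the integer points, and the sublevel sets of $I$ in the cone are bounded. We count integer points, summing over $\zeta$ modulo $\PMap(Z)$ and dividing by the order of its stabilizer:
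\begin{equation}\label{eq count}
\int_{U_\sigma/G}e^{-I(x)}\,d\Thu=\lim_{L\to\infty}\frac1{L^{6g-6}}\sum_{x\in\BZ_{>0}^\sigma}e^{-I(x)/L}\,N_Z(b(x))\prod_{c\in\Gamma}b_c(x).
\end{equation}

If $Z$ is connected, then $\sum b_j$ is even by \eqref{eq two ends}, and Theorem \ref{thm Norbury} allows us to replace $N_Z$ by $W_Z$. In general this replacement gives an upper bound. Since
\[
|\sigma|+\deg W_Z+|\Gamma|=(3|\chi(\Sigma)|+n')+(3|\chi(Z)|-m)+(m-n')=6g-6,
\]
we are left with a Riemann sum for the integral of $e^{-I}\,W_Z(b)\prod_cb_c$ over $\BR_{>0}^\sigma$. It remains to note that $\prod_cb_c=b_1\cdots b_m/\prod_{\alpha\in\sigma_\ann}x_\alpha$, and to substitute in \eqref{eq cells}.
\end{proof}

\section{Large genus asymptotics}\label{sec asymptotics}

\subsection{From frequencies to a power series}
Set
\[
F(b,z)=\prod_{j=1}^m2\sinh\frac{b_jz}2\qquad\text{and}\qquad a_\kappa=\frac{6^\kappa(\kappa-1)!}{2\pi}.
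\]

\begin{lem}\label{lem sinh}
Fix $m$, and let $Z$ be connected with $m$ boundary components and $\chi(Z)=-\kappa<0$. As $\kappa\to\infty$, uniformly in $b\in\BR_{>0}^m$,
\[
b_1\cdots b_m\,W_Z(b)\sim a_\kappa\,[z^{3\kappa}]F(b,z).
\]
For all $\kappa$ and $b$, the left side is at most a constant $C_m$ times the right side.
\end{lem}

\begin{proof}
We have $2^dd!\,(2d+1)!!=(2d+1)!$ and $\sum(2d_j+1)=3\kappa$. So by Theorem \ref{thm Aggarwal} the left side is asymptotic, coefficient by coefficient, to
\[
2^{1-\kappa}\,\frac{(6h-5+2m)!!}{24^hh!}\;[z^{3\kappa}]\prod_j\sinh(b_jz),
\]
and the last factor equals $2^{3\kappa-m}[z^{3\kappa}]F(b,z)$. Since $\kappa=2h-2+m$, Stirling's formula gives
\[
\frac{(6h-5+2m)!!}{24^hh!}\sim2^{m-2}\sqrt{\frac2{\pi\kappa}}\,\Big(\frac{3\kappa}{2e}\Big)^\kappa\sim\frac{2^m}{4\pi}\Big(\frac32\Big)^\kappa(\kappa-1)!\,.
\]
The first claim follows, as all coefficients are positive. So does the second, because for each of the finitely many remaining $\kappa$, every monomial on the left also occurs on the right.
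\end{proof}

To a local type we attach the series
\[
\Phi(z)=\int_{\BA(\Sigma)/\Sym}F(b,z)\,d\nu ,
\]
integrated coefficient by coefficient. For the moment its coefficients lie in $[0,\infty]$. From now on $\kappa=2g-2+\chi(\Sigma)$. Proposition \ref{prop integral} and Lemma \ref{lem sinh} give
\begin{equation}\label{eq key}
\FC_g(\phi_\ns(\gamma))=(1+o(1))\,\frac{a_\kappa}{(6g-6)!}\,[z^{3\kappa}]\Phi(z).
\end{equation}

The annular components split off. They contribute to $\Sym$ a direct factor of order $2^{n'}n'!$, and to the integral $n'$ factors
\[
\int_0^\infty e^{-x}\Big(2\sinh\frac{xz}2\Big)^2\frac{dx}x=2\sum_{k\ge1}\frac{z^{2k}}{2k}=\log\frac1{1-z^2}.
\]
Let $\Phi_\hyp$ be the series of the local type $(\Sigma_\hyp,\gamma\cap\Sigma_\hyp)$, with $\Phi_\hyp=1$ if $\Sigma_\hyp$ is empty. Then
\begin{equation}\label{eq annuli}
\Phi(z)=\frac{\Phi_\hyp(z)}{2^{n'}n'!}\Big(\log\frac1{1-z^2}\Big)^{n'}.
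\end{equation}
The series $\Phi_\hyp$ is even or odd according to the parity of $m$, which is also the parity of $3\kappa$.

\subsection{The dominant pole}

\begin{lem}\label{lem finite}
All coefficients of $\Phi_\hyp$ are finite.
\end{lem}

\begin{proof}
Apply \eqref{eq key} and \eqref{eq annuli} to the disjoint union of $(\Sigma_\hyp,\gamma\cap\Sigma_\hyp)$ and one annulus with its core. Frequencies are finite, so
\[
\sum_{k\ge1}\frac1k\,[z^{N-2k}]\Phi_\hyp<\infty
\]
for arbitrarily large $N$ of the parity of $\Phi_\hyp$. All terms are non-negative, hence finite.
\end{proof}

\begin{lem}\label{lem pole}
If $\Sigma_\hyp$ is not empty, then $H(z)=(1-z^2/\iota_0^2)^{\mu_0}\,\Phi_\hyp(z)$ is holomorphic in the disk $|z|<\iota_0+1$, and $H(\iota_0)>0$.
\end{lem}

\begin{proof}
We may assume that $\Sigma=\Sigma_\hyp$. Fix $\sigma\in\CA(\Sigma)$, and let $r=3|\chi(\Sigma)|$ be its number of arcs. Each $b_j$ is a non-empty sum of weights $x_\alpha$. Expand $F(b,z)$ by the addition formulas for $\sinh$ and $\cosh$, which contain no minus sign. The result is a non-empty sum of products, with positive coefficients. Having two ends, each arc $\alpha$ contributes to each product exactly one of
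\[
\cosh^2\tfrac u2=1+\tfrac12(\cosh u-1),\qquad \sinh\tfrac u2\cosh\tfrac u2=\tfrac12\sinh u,\qquad \sinh^2\tfrac u2=\tfrac12(\cosh u-1),
\]
where $u=x_\alpha z$. The integrals of $1$, $\sinh u$ and $\cosh u-1$ against $e^{-\iota_\alpha x_\alpha}dx_\alpha$ are
\[
\frac1{\iota_\alpha},\qquad\frac{z/\iota_\alpha^2}{1-z^2/\iota_\alpha^2},\qquad\frac{z^2/\iota_\alpha^3}{1-z^2/\iota_\alpha^2}.
\]
Summing over representatives $\sigma$ of $\CA(\Sigma)/\Sym$, we obtain a countable sum
\begin{equation}\label{eq positive}
\Phi_\hyp(z)=\sum_ip_i\,z^{k_i}\prod_{\alpha\in\eta_i}\frac1{1-z^2/\iota_\alpha^2},\qquad p_i>0,\quad 0\le k_i\le2r,
\end{equation}
in which each $\eta_i$ is an arc system. Each representative $\sigma$ is itself one of the $\eta_i$, since we may always avoid the summand $1$. By Lemma \ref{lem finite},
\[
\sum_ip_i\le\sum_{k\le2r}[z^k]\Phi_\hyp<\infty .
\]

Each $\eta_i$ has at most $\mu_0$ arcs with $\iota_\alpha=\iota_0$, and at most $r$ others, all with $\iota_\alpha\ge\iota_0+1$. After multiplication by $(1-z^2/\iota_0^2)^{\mu_0}$, the $i$-th term of \eqref{eq positive} is thus holomorphic in $|z|<\iota_0+1$. On each compact subset of this disk it is $O(p_i)$, uniformly in $i$. Hence $H$ is holomorphic there.

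At $z=\iota_0$ this term is positive if $\eta_i$ has $\mu_0$ arcs with $\iota_\alpha=\iota_0$, and zero otherwise. The first case occurs, because every arc system extends to a maximal one.
\end{proof}

\subsection{Extracting coefficients}
The next lemma is classical (compare with \cite[Chapter VI]{FS}), and has a short direct proof.

\begin{lem}\label{lem coefficients}
Let $\mu,s\ge0$ be integers, not both zero. Let $f$ be an even or odd function, holomorphic near the closed unit disk, with $f(1)>0$. As $N\to\infty$ through integers of the parity of $f$,
\[
[z^N]\,\frac{f(z)}{(1-z^2)^\mu}\Big(\log\frac1{1-z^2}\Big)^s\sim f(1)\Big(\frac N2\Big)^{\mu-1}\cdot
\begin{cases}
(\log N)^s/(\mu-1)!&\text{if }\mu\ge1,\\
s\,(\log N)^{s-1}&\text{if }\mu=0.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $u_M$ be the coefficient of $z^{2M}$ when $f=1$. We have
\[
[z^{2M}](1-z^2)^{-t}=\frac tM\,Q(t),\qquad\text{where}\quad Q(t)=\prod_{j=1}^{M-1}\Big(1+\frac tj\Big).
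\]
Differentiating $s$ times at $t=\mu$ gives $u_M=\big(\mu Q^{(s)}(\mu)+sQ^{(s-1)}(\mu)\big)/M$. At $t=\mu$, the first derivative of $\log Q$ is $\log M+O(1)$, the higher ones are $O(1)$, and $Q(\mu)\sim M^\mu/\mu!$. So $Q^{(k)}(\mu)\sim M^\mu(\log M)^k/\mu!$ for each $k$, which settles the case $f=1$.

In particular $u_{M-1}/u_M\to1$. For any $\delta>0$ we therefore have $u_{M-k}\le C_\delta(1+\delta)^ku_M$, for large $M$ and all $k\le M$. Write $f(z)=z^\epsilon\sum f_kz^{2k}$ and $N=2M+\epsilon$, with $\epsilon\in\{0,1\}$. The $f_k$ decay exponentially, so dominated convergence gives $\sum_{k\le M}f_ku_{M-k}/u_M\to f(1)$.
\end{proof}

We can now prove the main theorem, in a form that displays the constants.

\begin{thm}\label{thm main}
We have $\FS_g\sim\frac{9\sqrt3}{2\pi}\,g^2E_g$. For every local type $(\Sigma,\gamma)$,
\[
\FC_g(\phi_\ns(\gamma))\sim\frac{2^{1-n'}}{n'!}\,(12g)^{\chi(\Sigma)}\,\FS_g\cdot
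\begin{cases}
\dfrac{H(\iota_0)}{(\mu_0-1)!}\,\dfrac{(3g)^{\mu_0}}{\iota_0^{\,6g-6+3\chi(\Sigma)}}&\text{if }n'=0,\\[3mm]
n'\,\Phi_\hyp(1)\,(\log g)^{n'-1}&\text{if }n'>0\text{ and }\iota_0>1,\\[1mm]
\dfrac{H(1)}{(\mu_0-1)!}\,(3g)^{\mu_0}(\log g)^{n'}&\text{if }n'>0\text{ and }\iota_0=1,
\end{cases}
\]
and in each case the constant is finite and positive.
\end{thm}

\begin{proof}
Write $\chi=\chi(\Sigma)$. By Stirling's formula,
\[
\frac{a_\kappa}{(6g-6)!}\sim\frac{6^{\chi-2}(2g)^{\chi-3}(6g)^6}{2\pi}\cdot\frac{6^{2g}(2g)!}{(6g)!}\sim\frac{27\sqrt3}\pi\,(12g)^\chi\,g^3E_g .
\]
When $\Sigma$ is a single annulus, \eqref{eq annuli} gives $[z^{6g-6}]\Phi=1/(6g-6)$, and \eqref{eq key} yields the claim about $\FS_g$. In general, \eqref{eq key} now reads
\[
\FC_g(\phi_\ns(\gamma))\sim6g\,(12g)^\chi\,\FS_g\cdot[z^{3\kappa}]\Phi(z).
\]
We insert \eqref{eq annuli} and apply Lemma \ref{lem coefficients} with $N=3\kappa\sim6g$. Its hypotheses are provided by Lemma \ref{lem pole}.
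\begin{itemize}
\item If $n'=0$, take $f(z)=H(\iota_0z)$, $\mu=\mu_0$ and $s=0$. This computes $\iota_0^N[z^N]\Phi$.
\item If $n'>0$ and $\iota_0>1$, take $f=\Phi_\hyp$, $\mu=0$ and $s=n'$. Here $f$ is holomorphic in $|z|<\iota_0$, and $f(1)>0$ because $f$ is non-zero with non-negative coefficients.
\item If $n'>0$ and $\iota_0=1$, take $f=H$, $\mu=\mu_0$ and $s=n'$.\qedhere
\end{itemize}
\end{proof}

\section{Separating realizations and curves with \texorpdfstring{$K$}{K} self-intersections}\label{sec K}

\subsection{Separating realizations}
The following is Theorem 7.4 of \cite{LRST}. As in that paper, which follows \cite{BGL}, the point is to bound a sum of products of factorials.

\begin{thm}\label{thm separating}
Let $(\Sigma,\gamma)$ be a local type. The sum of $\FC_g(\phi(\gamma))$ over all $\Map(X)$-orbits of separating realizations $\phi$ is $O\big(\FC_g(\phi_\ns(\gamma))/g\big)$.
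\end{thm}

\begin{proof}
Suppose that $Z$ has $k\ge2$ components, of Euler characteristics $-\kappa_1,\dots,-\kappa_k$, so that $\sum\kappa_v=\kappa$. Split $b$ accordingly into $b^1,\dots,b^k$. As all coefficients are non-negative,
\[
\prod_v[z^{3\kappa_v}]F(b^v,z)\le[z^{3\kappa}]F(b,z).
\]
Proposition \ref{prop integral}, Lemma \ref{lem sinh} and \eqref{eq key} then give, with $C$ depending only on $m$,
\[
\FC_g(\phi(\gamma))\le C\,\frac{\prod_v(\kappa_v-1)!}{(\kappa-1)!}\;\FC_g(\phi_\ns(\gamma)).
\]
From $\sum_{j=0}^nj!\,(n-j)!\le3\,n!$ and induction on $k$, the sum of $\prod_v(\kappa_v-1)!$ over all choices of the $\kappa_v$ is at most $3^{k-1}(\kappa-k)!\le3^m(\kappa-2)!$. The number of partitions of $\partial\Sigma$ does not depend on $g$, and the claim follows.
\end{proof}

\subsection{Dominant local types}
Let $\gamma\subset X$ be a curve with $K\ge1$ self-intersections. It forms a $4$-valent ribbon graph $R$ with $K$ vertices and $2K$ edges. Let $\Sigma$ be a regular neighborhood of $\gamma$ together with those complementary components that are disks or annuli. Say there are $D$ disks and $A$ annuli, so that $\chi(\Sigma)=D-K$.

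For large $g$, the pair $(\Sigma,\gamma)$ is a local type with $n'=0$, taken from a finite list that depends only on $K$. The curve is non-separating exactly when $D=A=0$ and the realization is non-separating. The next lemma is a variant of \cite[Lemma 8.1]{LRST}.

\begin{lem}\label{lem edges}
If $D=A=0$, then $\iota_0=1$ and $\mu_0=2K$, and the arcs with $\iota_\alpha=1$ are the arcs dual to the edges of $R$. Otherwise $\iota_0\ge2$ or $\chi(\Sigma)+\mu_0\le K-1$.
\end{lem}

\begin{proof}
An arc crossing $\gamma$ once passes from a collar of $\partial\Sigma$ to a collar of $\partial\Sigma$, and is determined by the edge it crosses. If $D=A=0$, the $2K$ dual arcs cut $\Sigma$ into octagons, so they are essential and non-parallel. This proves the first claim.

Otherwise, let $E$ be the number of edges adjacent to one of the disks or annuli. By minimal position each disk has at least three sides, so $2E\ge3D+2A$ and $E>D$. If $\iota_0=1$, then $\mu_0\le2K-E$, whence $\chi(\Sigma)+\mu_0\le K+D-E<K$.
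\end{proof}

\subsection{Total frequency}

\begin{thm}\label{thm K}
Fix $K\ge1$. A non-separating curve $\gamma$ with $K$ self-intersections and ribbon graph $R$ satisfies
\begin{equation}\label{eq individual}
\FC_g(\gamma)\sim\frac{2\,(6g)^K}{(2K-1)!\,|\Aut R|}\,\FS_g .
\end{equation}
Moreover, $\FC_g(\iota=K,\sep)=O\big(\FC_g(\iota=K,\ns)/g\big)$ and $\FC_g(\iota=K)\sim\frac{(6g)^K}{K!}\,\FS_g$.
\end{thm}

\begin{proof}
Suppose that $D=A=0$. By Lemma \ref{lem edges}, the local type determines the system of dual arcs, and hence $R$. It follows that $\Sym=\Aut R$.

We compute $H(1)$. By the proof of Lemma \ref{lem pole}, only the maximal systems $\sigma$ containing all the dual arcs contribute. There are $2^K$ of them, obtained by choosing in each octagon one of the two arcs joining opposite boundary sides. These extra arcs have $\iota_\alpha=2$. For such a $\sigma$ and $0<z<1$, \eqref{eq two ends} gives
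\[
\int_{\BR_{>0}^\sigma}F(b,z)\,d\nu=\int_{\BR_{>0}^\sigma}\prod_\alpha e^{-(\iota_\alpha-z)x_\alpha}\prod_j\big(1-e^{-zb_j}\big)\,dx .
\]
Substitute $x_\alpha=y_\alpha/(1-z)$ for the dual arcs. Every boundary component meets one of them, so by dominated convergence the integral is asymptotic to $(1-z)^{-2K}$ as $z\to1$. Thus $H(1)=2^{2K}\cdot2^K/|\Aut R|$, and Theorem \ref{thm main} gives \eqref{eq individual}.

Next we count the graphs $R$. Consider any $4$-valent ribbon graph in which going straight through each vertex traces a single closed path. This path is reduced and uses each edge once, so it is primitive, and two of its lifts to the universal cover share at most one vertex. It is therefore in minimal position in the thickened graph. So for large $g$, the types of non-separating curves with $K$ self-intersections correspond bijectively to such graphs with $K$ vertices.

The group $\Aut R$ acts freely on the $4K$ directed edges of $R$. A graph with a chosen directed edge amounts to a pairing of the $2K$ successive passages of the path through vertices, together with a sign for each crossing. Hence
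\[
\sum_R\frac{4K}{|\Aut R|}=(2K-1)!!\;2^K=\frac{(2K)!}{K!},
\]
and summing \eqref{eq individual} yields $\FC_g(\iota=K,\ns)\sim\frac{(6g)^K}{K!}\,\FS_g$.

Finally, a separating curve comes either from a separating realization of a local type with $D=A=0$, or from a local type with $D+A>0$. By Theorem \ref{thm main}, Theorem \ref{thm separating} and Lemma \ref{lem edges}, both kinds contribute $O(g^{K-1}\FS_g)$.
\end{proof}

\begin{rmk*}
Section 8 of \cite{LRST} also allows multicurves without simple components. The same proof applies to them. Formula \eqref{eq individual} and the bound $O(1/g)$ are unchanged, and only the finite sum $\sum_R1/|\Aut R|$, hence the constant in front of $g^K\FS_g$, is different.
\end{rmk*}

\end{document}
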